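\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\DX}{\mathfrak{D}_{\mathcal{X}}}
\newcommand{\mbi}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Frobenius morphisms and convex sets of divisors on toric Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
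Ohkawa and Uehara proved that the bounded derived category of a two dimensional toric Deligne--Mumford (DM) stack $\X$ is generated by $F_*\mo_{\X}$, where $F$ is a Frobenius morphism of sufficiently divisible degree. We give a short elementary proof. A convex set of real divisors defines a monomial ideal, cutting the set in two gives a short exact sequence, and the theorem follows by repeated bisection.

We also show that the method applies in every dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions about a derived category can be tested on a generator (see Definition \ref{def:generator}), so one would like to have a generator which is both canonical and computable. A toric variety or stack $\X$ has a natural candidate. Raising the coordinates to the $m$-th power defines the Frobenius morphism $F_m\colon\X\to\X$, and $F_{m*}\mo_\X$ is an explicit direct sum of line bundles.

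Bondal \cite{Bo} stated without proof that these line bundles generate the derived category of a smooth complete toric variety. Ohkawa and Uehara \cite{OU} proved this for two dimensional toric DM stacks, by means of root stacks, weighted blow ups and strong factorization. This note gives a direct proof of their theorem.

\begin{mainthm}[=Theorem \ref{thm:main}]
Let $\X$ be a complete toric DM stack which is two dimensional or, more generally, has a projective coarse moduli space. Then $F_{m*}\mo_\X$ generates $D^b(\X)$ for every sufficiently divisible $m$.
\end{mainthm}

The generic stabilizer of $\X$ need not be trivial. The proof has three steps. Fix a line bundle $\mc L$, and consider the torus invariant $\R$-divisors $\mbi x$ which are $\R$-linearly equivalent to $\mc L$.

\begin{enumerate}
\item[(i)]
For each such $\mbi x$, the line bundle $\mc L(-\lceil\mbi x\rceil)$ is a direct summand of $F_{m*}\mo_\X$.
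\item[(ii)]
Let $\mbi x$ run over a compact convex set $Q$, and add up the sheaves $\mc L(-\lceil\mbi x\rceil)$ inside the sheaf of rational sections of $\mc L$. This sum lies in $\langle F_{m*}\mo_\X\rangle$. If it did not, we could bisect $Q$ again and again, and arrive at a point contradicting (i).
\item[(iii)]
If $\mc L$ is sufficiently positive, the sum is $\mc L$ itself for a suitable $Q$. A Koszul complex then gives all line bundles.
\end{enumerate}

The statement is by now known in higher dimensions. Favero and Huang \cite{FH} deduced Bondal's claim from homological mirror symmetry, and Hanlon, Hicks and Lazarev \cite[Corollary~D]{HHL} deduced it from a resolution of the diagonal. Brown and Erman \cite{BE} gave a quick construction of a short resolution of the diagonal, without an explicit description of its terms. Borisov and Han \cite{BH} much simplified the proof of exactness in \cite{HHL}, by identifying the graded pieces of the complex with cellular chain complexes of convex polyhedra; see also \cite{BCSY}, and \cite{BPS} for the earlier unimodular case. The work closest to ours is that of Cranton Heller \cite{CH}. For a nef class on a smooth projective toric variety, she resolves a truncation of the Cox ring by a cellular complex of Frobenius summands supported on the polytope of the class. Related generation questions are treated in the preprints \cite{Yi} and \cite{Do}, with which we do not attempt a comparison.

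Rounding up the points of a polytope, and deriving exactness from convexity, are ideas from these cellular constructions. The contribution of this note is step (ii). Because it allows arbitrary compact convex sets, no resolution has to be constructed. We need no stratification, orientations, cellular homology, diagonal or Fourier--Mukai transform, and convexity enters only through the segment joining two points. The one exact sequence used in step (ii) is a variant of the inclusion--exclusion sequences for polytopes in \cite{AP} and \cite{AFH}, and the bisection imitates Goursat's proof of Cauchy's theorem. The splitting behind step (i) and the Koszul argument in step (iii) are standard, and we include their proofs. Unlike \cite{HHL}, we obtain neither explicit resolutions nor a bound on the generation time.

In \S\ref{sec:stacks} we fix notation for toric DM stacks. Steps (i), (ii) and (iii) are carried out in \S\ref{sec:frob}, \S\ref{sec:convex} and \S\ref{sec:proof} respectively. In \S\ref{sec:nonproj}, which is not needed for Main Theorem, we remove the projectivity assumption.

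\paragraph{Notation}
The ground field is $\C$, and all fans are complete, as in \cite{OU}. We write $D^b(\X)$ for the bounded derived category of coherent sheaves. For $\mbi x,\mbi y\in\R^s$, the inequality $\mbi x\le\mbi y$ and the round up $\lceil\mbi x\rceil\in\Z^s$ are understood coordinatewise. For $\mbi a\in\Z^s$ we put $z^{\mbi a}=z_1^{a_1}\cdots z_s^{a_s}$. A subscript $\R$ on a group, a homomorphism or an element indicates the result of applying $-\otimes_\Z\R$.

\section{Toric DM stacks}\label{sec:stacks}

\subsection{Definitions}
We follow \cite{BCS}. Let $N$ be a finitely generated abelian group, possibly with torsion, and $\Delta$ a complete rational simplicial fan in $N_\R$ with rays $\rho_1,\ldots,\rho_s$. Choose $\mbi b_i\in N$ whose image in $N_\R$ generates $\rho_i$, and let $\beta\colon\Z^s\to N$ be the map given by the $\mbi b_i$. For $\sigma\in\Delta$ we abbreviate $\rho_i\subset\sigma$ to $i\in\sigma$.

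The finitely generated abelian group $\Gamma:=H^1(\mathbf R\Hom_\Z(\Cone(\beta),\Z))$ fits into an exact sequence
\begin{equation}\label{eq:gale}
0\to\Hom(N,\Z)\xrightarrow{\ \beta^*\ }\Z^s\xrightarrow{\ \cl\ }\Gamma\to\Ext^1_\Z(N,\Z)\to0,
\end{equation}
where $\beta^*(\mbi u)=(\langle\mbi u,\mbi b_i\rangle)_i$ and the last group is finite. We grade $S:=\C[z_1,\ldots,z_s]$ by $\deg z^{\mbi a}=\cl(\mbi a)$, so that $G:=\Hom(\Gamma,\C^*)$ acts on $\C^s$. Put
$$
z_\sigma:=\prod_{i\notin\sigma}z_i,\qquad U_\sigma:=\{z_\sigma\ne0\}\subset\C^s,\qquad U:=\bigcup_{\sigma\in\Delta}U_\sigma.
$$
The \emph{toric DM stack} given by these data is $\X:=[U/G]$. It is covered by the open substacks $\X_\sigma:=[U_\sigma/G]$ with $\sigma$ maximal, and its coarse moduli space is the toric variety of $\Delta$.

\subsection{Line bundles and real divisors}
Sheaves on $\X$ are $G$-equivariant sheaves on $U$. Hence there is an exact functor $M\mapsto\widetilde M$ from $\Gamma$-graded $S$-modules to quasi-coherent sheaves on $\X$. Every coherent sheaf $\mc E$ comes from a finitely generated module, namely a large enough graded submodule of $H^0(U,\mc E)$. For $\chi\in\Gamma$, define $M(\chi)$ by $M(\chi)_\eta=M_{\chi+\eta}$, and let $\mc L_\chi$ be the line bundle given by $S(\chi)$.

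The set of \emph{real divisors of class $\chi$} is
$$
V_\chi:=\{\mbi x\in\R^s\mid\cl_\R(\mbi x)=\chi_\R\}.
$$
By (\ref{eq:gale}) it is non-empty, and it is a translate of the image of $\beta^*_\R$. Since the $\mbi b_i$ with $i\in\sigma$ are linearly independent, for each $\sigma\in\Delta$ there is a point
\begin{equation}\label{eq:vertex}
\mbi x^\sigma\in V_\chi\quad\text{with}\quad x^\sigma_i=0\ \text{ for all }i\in\sigma.
\end{equation}

\section{Frobenius push-forward}\label{sec:frob}

\subsection{Generators}

\begin{defn}\label{def:generator}
For an object or a set of objects $\mc S$ of $D^b(\X)$, let $\langle\mc S\rangle$ be the closure of $\mc S$ under shifts, cones and direct summands. If $\langle\mc S\rangle=D^b(\X)$, then $\mc S$ is said to \emph{generate} $D^b(\X)$.
\end{defn}

\begin{lem}\label{lem:syzygy}
The line bundles $\mc L_\chi$, $\chi\in\Gamma$, generate $D^b(\X)$.
\end{lem}

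\begin{proof}
As $\Delta$ is complete, $\sum c_i\mbi b_i=0$ for some positive integers $c_i$. By (\ref{eq:gale}), the function $\sum c_ix_i$ on $\R^s$ descends to a linear function on $\Gamma_\R$ which is positive on every $\deg z_i$. So finitely generated graded $S$-modules have minimal graded free resolutions, and these are finite by Hilbert's syzygy theorem. Thus every coherent sheaf has a finite resolution by finite sums of the $\mc L_\chi$.
\end{proof}

\subsection{Direct summands}
For $m>0$, the $m$-th power maps on $U$ and on $G$ induce the \emph{Frobenius morphism} $F_m\colon\X\to\X$. It satisfies $F_m^{-1}(\X_\sigma)=\X_\sigma$, $F_m^*\mc L_\eta=\mc L_{m\eta}$ and $F_m^*z_i=z_i^m$. Put
$$
\DX:=\{\mc L_{-\eta}\mid\eta\in\Gamma,\ V_\eta\cap[0,1)^s\ne\emptyset\}.
$$
Only finitely many $\eta$ occur here, since $\cl_\R([0,1)^s)$ is bounded and $\Gamma$ is finitely generated. Taking $\eta=\cl(\lceil\mbi x\rceil)-\chi$ and the point $\lceil\mbi x\rceil-\mbi x\in V_\eta$, we see that
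\begin{equation}\label{eq:point}
\mc L_{\chi-\cl(\lceil\mbi x\rceil)}\in\DX\quad\text{for all }\chi\in\Gamma\text{ and }\mbi x\in V_\chi.
\end{equation}
The next lemma is due to Thomsen \cite{Th} for varieties (see also \cite{Ac}), and to Ohkawa and Uehara \cite{OU} for stacks.

\begin{lem}\label{lem:frob}
The sheaf $F_{m*}\mo_\X$ is a finite direct sum of members of $\DX$. If $m$ is sufficiently divisible, every member occurs.
\end{lem}

\begin{proof}
The projection formula gives
$$
H^0(\X_\sigma,F_{m*}\mo_\X\otimes\mc L_\eta)=H^0(\X_\sigma,\mc L_{m\eta})=S[z_\sigma^{-1}]_{m\eta},
$$
compatibly with restrictions. Hence $F_{m*}\mo_\X=\widetilde M$, where $M_\eta:=S_{m\eta}$ and $z_i$ acts as multiplication by $z_i^m$. Each exponent is uniquely of the form $m\mbi q+\mbi r$ with $\mbi r\in\{0,\ldots,m-1\}^s$. So $M$ is free, with one generator $z^{\mbi r}\in M_\eta$ for each pair $(\eta,\mbi r)$ satisfying $\cl(\mbi r)=m\eta$. This generator gives a summand $\mc L_{-\eta}$, which is in $\DX$ because $\mbi r/m\in V_\eta$.

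Conversely, suppose that $V_\eta\cap[0,1)^s$ is non-empty. Being defined by rational linear equations and inequalities, it contains a rational point $\mbi y$. Choose $e>0$ with $e\mbi y\in\Z^s$. Then $\cl(e\mbi y)-e\eta$ has finite order $e'$. Whenever $ee'$ divides $m$, the pair $(\eta,m\mbi y)$ is one of those above.
\end{proof}

\section{Convex sets and monomial ideals}\label{sec:convex}

To a subset $Q\subset\R^s$ we attach the graded $S$-module
$$
I_Q:=\sum_{\mbi x\in Q}S\,z^{\lceil\mbi x\rceil}\ \subset\ \C[z_1^{\pm1},\ldots,z_s^{\pm1}].
$$
It is finitely generated if $Q$ is bounded, and it is an ideal of $S$ if $Q\subset\R^s_{\ge0}$. It is spanned by monomials, and for $\mbi a\in\Z^s$ we have
\begin{equation}\label{eq:member}
z^{\mbi a}\in I_Q\iff\mbi x\le\mbi a\ \text{ for some }\mbi x\in Q.
\end{equation}

\begin{lem}\label{lem:cut}
Let $Q$ be convex. Fix an index $i$ and $c\in\R$, and let $Q^-$, $Q^0$, $Q^+$ be the parts of $Q$ on which $x_i\le c$, $x_i=c$, $x_i\ge c$ respectively. Then there is an exact sequence of graded $S$-modules
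$$
0\to I_{Q^0}\to I_{Q^-}\oplus I_{Q^+}\to I_Q\to0.
$$
\end{lem}

\begin{proof}
Clearly $I_{Q^-}+I_{Q^+}=I_Q$ and $I_{Q^0}\subset I_{Q^-}\cap I_{Q^+}$. Let $z^{\mbi a}$ be a monomial in this intersection. By (\ref{eq:member}) there are $\mbi x^\pm\in Q^\pm$ with $\mbi x^\pm\le\mbi a$. The segment joining them meets $Q^0$, and all its points are $\le\mbi a$. Hence $z^{\mbi a}\in I_{Q^0}$.
\end{proof}

For $\chi\in\Gamma$ and $Q\subset V_\chi$, let $\mc L_{\chi,Q}$ be the sheaf on $\X$ given by the module $I_Q(\chi)$.

\begin{lem}\label{lem:key}
For every non-empty compact convex set $Q\subset V_\chi$, we have $\mc L_{\chi,Q}\in\langle\DX\rangle$.
\end{lem}

\begin{proof}
Call such a set $Q$ \emph{bad} if $\mc L_{\chi,Q}\notin\langle\DX\rangle$. A single point $\mbi x$ is not bad, because $\mc L_{\chi,\{\mbi x\}}\cong\mc L_{\chi-\cl(\lceil\mbi x\rceil)}$ belongs to $\DX$ by (\ref{eq:point}).

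Suppose that bad sets exist, and let $Q$ be one of the least possible dimension $d>0$. Each coordinate $x_i$ maps $Q$ onto a closed interval. Choose $i$ for which this interval is longest, and cut $Q$ at its midpoint $c$ as in Lemma \ref{lem:cut}. The slice $Q^0$ is non-empty and has dimension less than $d$, so it is not bad. By Lemma \ref{lem:cut}, one of $Q^-$ and $Q^+$ is bad. It has dimension $d$ by minimality, and the total length of its $s$ intervals is at most $1-\frac1{2s}$ times that for $Q$.

Repeating this, we obtain bad sets $Q_1\supset Q_2\supset\cdots$ whose diameters tend to $0$. By compactness they have a common point $\mbi x$. For large $\nu$, the set $Q_\nu$ lies in the open neighborhood
$$
\{\mbi y\in\R^s\mid y_i>\lceil x_i\rceil-1\text{ for all }i\}
$$
of $\mbi x$, on which $\lceil\mbi y\rceil\ge\lceil\mbi x\rceil$. Therefore $I_{Q_\nu}=S\,z^{\lceil\mbi x\rceil}=I_{\{\mbi x\}}$. So the point $\mbi x$ is bad, a contradiction.
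\end{proof}

\begin{rem}
Take $\X=\PP^1$ and $\mc L_\chi=\mo(1)$, and cut the segment $Q$ from $(1,0)$ to $(0,1)$ at its midpoint. The two halves give the ideals $(z_1)$ and $(z_2)$, and the midpoint gives $(z_1z_2)$. In this case Lemma \ref{lem:cut} yields the Euler sequence $0\to\mo(-1)\to\mo^{\oplus2}\to\mo(1)\to0$.
\end{rem}

\section{Proof of Main Theorem}\label{sec:proof}

The toric variety of $\Delta$ is projective if and only if $\Delta$ is the inner normal fan of a polytope $P\subset\Hom(N,\R)$ with vertices in $\Hom(N,\Z)$ (see \cite[\S3.4]{Fu}). In dimension two such a $P$ always exists. Indeed, circumscribe about a circle the polygon whose inner normal rays are the $\rho_i$, translate its edges slightly to make it rational, and dilate it.

\begin{thm}\label{thm:main}
Let $\X$ be a toric DM stack with a projective coarse moduli space, for instance any two dimensional toric DM stack. Then $\DX$ generates $D^b(\X)$, and so does $F_{m*}\mo_\X$ for every sufficiently divisible $m$.
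\end{thm}

\begin{proof}
By Lemmas \ref{lem:syzygy} and \ref{lem:frob}, we only have to show that $\mc L_\chi\in\langle\DX\rangle$ for each $\chi\in\Gamma$. Below, $\sigma$ runs over the maximal cones of $\Delta$, and $t$ is their number.

Take $P$ as above, and let $\mbi u^\sigma$ be its vertex corresponding to $\sigma$. Put
$$
h_i:=-\min_{\mbi u\in P}\langle\mbi u,\mbi b_i\rangle,\qquad\mbi p^\sigma:=\mbi h+\beta^*(\mbi u^\sigma)\in\Z^s,\qquad\alpha:=\cl(\mbi h).
$$
Then $\cl(\mbi p^\sigma)=\alpha$. Moreover $p^\sigma_i=0$ for $i\in\sigma$, and $p^\sigma_i>0$ for $i\notin\sigma$.

Take $\mbi x^\sigma\in V_\chi$ as in (\ref{eq:vertex}). For every large integer $k$, all the points $\mbi x^\sigma+k\mbi p^\sigma\in V_{\chi+k\alpha}$ lie in $\R^s_{\ge0}$. Let $Q$ be their convex hull. Then $I_Q$ is an ideal of $S$. For each $\sigma$ it contains the monomial $z^{\lceil\mbi x^\sigma+k\mbi p^\sigma\rceil}$, which is invertible on $U_\sigma$. Hence $\widetilde{I_Q}=\mo_\X$, and Lemma \ref{lem:key} gives
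$$
\mc L_{\chi+k\alpha}=\mc L_{\chi+k\alpha,Q}\in\langle\DX\rangle\quad\text{for all }k\gg0.
$$

The $t$ sections $z^{\mbi p^\sigma}$ of $\mc L_\alpha$ have no common zero on $\X$, so their Koszul complex is exact. For any $k\in\Z$ it gives an exact sequence
$$
0\to\mc L_{\chi+k\alpha}\to\mc L_{\chi+(k+1)\alpha}^{\oplus t}\to\mc L_{\chi+(k+2)\alpha}^{\oplus\binom t2}\to\cdots\to\mc L_{\chi+(k+t)\alpha}\to0.
$$
By descending induction, $\mc L_{\chi+k\alpha}\in\langle\DX\rangle$ for every $k$, and in particular for $k=0$.
\end{proof}

\begin{rem}
The proofs of Lemmas \ref{lem:syzygy} and \ref{lem:key} and the induction above use only exact sequences. Hence, for $\X$ as in Theorem \ref{thm:main}, every object of $D^b(\X)$ is obtained from $\DX$ by shifts and cones alone.
\end{rem}

\section{Non-projective toric DM stacks}\label{sec:nonproj}

Lemma \ref{lem:key} does not require projectivity. For a general complete fan we combine it with a \v Cech complex in place of the Koszul complex. The matching of translated dual cones with push-forwards from the charts $\X_\sigma$, used below, is familiar from the coherent-constructible correspondence \cite{FLTZ}.

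We use two standard facts.
\begin{itemize}
\item
For $\sigma,\tau\in\Delta$ there is $\mbi u\in\Hom(N,\R)$ which is non-negative on $\tau$, zero on $\sigma\cap\tau$ and negative on $\sigma\setminus\tau$. This is the separation lemma \cite[\S1.2]{Fu}.
\item
The functor $D^b(\X)\to D^b(\QCoh\X)$ is fully faithful. As for noetherian schemes \cite[Proposition~3.5]{Hu}, this holds because every quasi-coherent sheaf on $\X$ is the union of its coherent subsheaves.
\end{itemize}

\begin{thm}\label{thm:all}
For every complete toric DM stack $\X$, the bundle $F_{m*}\mo_\X$ generates $D^b(\X)$ when $m$ is sufficiently divisible.
\end{thm}

\begin{proof}
Again we fix $\chi\in\Gamma$ and show that $\mc L_\chi\in\langle\DX\rangle$. For $\tau\in\Delta$ put
$$
Q_\tau:=\{\mbi x\in V_\chi\mid x_i\ge0\text{ for all }i\in\tau\}.
$$
We claim that the inclusion $I_{Q_\tau}\subset S[z_\tau^{-1}]$ becomes an equality after inverting $z_\sigma$, for any $\sigma\in\Delta$. A monomial $z^{\mbi a}\in S[z_\tau^{-1},z_\sigma^{-1}]$ has $a_i\ge0$ for $i\in\sigma\cap\tau$. Take $\mbi u$ from the separation lemma and $\mbi x^\tau$ from (\ref{eq:vertex}). For $\lambda\gg0$, the point $\mbi x=\mbi x^\tau+\lambda\beta^*_\R(\mbi u)$ lies in $Q_\tau$ and satisfies $x_i\le a_i$ for all $i\in\sigma$. So $z^{\mbi a}\in I_{Q_\tau}[z_\sigma^{-1}]$ by (\ref{eq:member}), as claimed. Consequently $\mc L_{\chi,Q_\tau}$ is the push-forward to $\X$ of $\mc L_\chi|_{\X_\tau}$.

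Let $\sigma_1,\ldots,\sigma_t$ be the maximal cones, and put $\tau(J):=\bigcap_{j\in J}\sigma_j$ for non-empty $J\subset\{1,\ldots,t\}$. The \v Cech resolution $\mc L_\chi\to\mc C^\bullet$ for the cover $\{\X_{\sigma_j}\}$ thus has terms
$$
\mc C^p=\bigoplus_{\#J=p+1}\mc L_{\chi,Q_{\tau(J)}}.
$$
Its differentials are signed sums of the maps induced by the inclusions $Q_{\tau(J)}\subset Q_{\tau(J')}$ for $J\subset J'$. Intersecting every $Q_{\tau(J)}$ with the cube $[-R,R]^s$ therefore defines a subcomplex $\mc C^\bullet_R$, which lies in $\langle\DX\rangle$ by Lemma \ref{lem:key}.

The complex $\mc C^\bullet$ is the increasing union of the $\mc C^\bullet_R$, and $\mc L_\chi$ is coherent. So for large $R$ the quasi-isomorphism $\mc L_\chi\to\mc C^\bullet$ factors through $\mc C^\bullet_R$. Hence $\mc L_\chi$ is a direct summand of $\mc C^\bullet_R$ in $D^b(\QCoh\X)$, and thus in $D^b(\X)$.
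\end{proof}

\end{document}
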